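\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\lsn}{\mathsf{LSN}}
\newcommand{\slsn}{\mathsf{stateLSN}}
\newcommand{\elsn}{\mathsf{errLSN}}
\newcommand{\lpn}{\mathsf{LPN}}
\newcommand{\td}{\mathsf{TD}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\tr}{tr}

\title{Average-Case Equivalences Between\\ Quantum and Classical Decoding}
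\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khesin, Lu, Poremba, Ramkumar and Vaikuntanathan proved that decoding a random $[[n,k]]$ stabilizer code at depolarizing rate $p$ is at least as hard as Learning Parity with Noise ($\lpn$) with dimension $pn/6$, $2n$ samples and noise $p/6$. We raise the dimension to $2k+\Theta(pn)$, with fewer samples and more noise. For codes of constant rate, the new reduction preserves dimension, length and noise up to absolute constants whenever $pn=\omega(\log n)$. We also reduce in the opposite direction. Consequently, for noise rates $p=\Theta(n^{-a})$ with any $a\in(0,1)$, random stabilizer codes of all constant rates can be decoded in time $2^{o(pn)}$ if and only if random classical codes of all constant rates can.

The main step is that any non-negligible advantage in guessing the logical state yields a decoder for the physical error. For every error of weight up to $(1-o(1))pn$, this decoder succeeds on almost all codes. It follows that the search, decision and state versions of the problem are equivalent, with one sample and for every $k$. Finally, under an additional hypothesis about classical tensor codes, we obtain polynomial-time reductions in both directions with constant-factor losses, even for one logical qubit.
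\end{abstract}

\section{Introduction}

Decoding a random linear code is a basic source of average-case hardness. In the problem $\lpn(K,N,q)$~\cite{BFKL}, one receives
\[
(A\sim\F^{N\times K},\ Ax+e),\qquad x\sim\F^K,\quad e\sim\Ber(q)^{N},
\]
and must find $x$. At constant rate and small noise, information set decoding~\cite{Pra} does so in time $2^{\Theta(qN)}$, and the known improvements affect only the constant in the exponent.

The quantum counterpart is \emph{Learning Stabilizers with Noise}, introduced by Poremba, Quek and Shor~\cite{PQS}. In $\lsn(k,n,p)$, a random string $x\in\F^k$ is encoded by a public random $n$-qubit Clifford, and each qubit is depolarized at rate $p$. The goal is to guess $x$ noticeably better than chance. Khesin, Lu, Poremba, Ramkumar and Vaikuntanathan~\cite{KLPRV} showed that, for every $k\ge1$,
\begin{equation}\label{eq:old}
\lpn(\lfloor pn/6\rfloor,\ 2n,\ p/6)\quad\text{reduces to}\quad\lsn(k,n,p).
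\end{equation}
The classical dimension here is independent of $k$ and shrinks with $p$. As a result, the left side can be solved in time $2^{O(p^2n)}\poly(n)$, while information set decoding of the right side takes time $2^{\Theta(pn)}$. For $p=O(n^{-1/2})$, the noise level used for public-key encryption, \eqref{eq:old} gives no hardness at any rate.

\begin{question}\label{q:dim}
Is stabilizer decoding as hard as $\lpn$ of linear dimension and comparable noise?
\end{question}

Khesin et al.\ asked for a reduction in the other direction. Lu, Poremba, Quek and Ramkumar~\cite{LPQR} later built cryptography from $\lsn$ and gave evidence that no such reduction exists.

\begin{question}\label{q:conv}
Would a faster classical decoder give a faster stabilizer decoder?
\end{question}

Degeneracy complicates both questions. A guess of the logical state does not reveal the error, so there is no evident way to verify the guess or to improve it by repetition. Amplification, single-sample equivalence of search and decision, and the general equivalence with the Haar-random variant $\slsn$ were all left open in~\cite{KLPRV}.

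\begin{question}\label{q:weak}
On a random code, is guessing the logical state any easier than finding the error?
\end{question}

\subsection{Contributions and Scope}

We begin with Question~\ref{q:weak}, whose answer is negative.

\begin{theorem}[informal; Theorem~\ref{thm:equiv} and Corollary~\ref{cor:strong}]
Below the hashing bound, Search $\lsn$, Decision $\lsn$, $\slsn$ and exact recovery of the error are equivalent at identical parameters. When $pn=\omega(\log n)$, a solver for any of them yields a decoder that recovers each error of weight at most $(1-o(1))pn$ on a $1-1/\poly(n)$ fraction of codes.
\end{theorem}

Our main result uses this decoder to strengthen~\eqref{eq:old}.

\begin{theorem}[informal; Theorem~\ref{thm:main}]
Let $pn=\omega(\log n)$ and $0\le 2\ell<n-k$, and fix $\gamma>0$. Then
\[
\lpn(2k+2\ell,\ n+k,\ q)\quad\text{reduces to}\quad\lsn(k,n,p)
\]
in polynomial time whenever $q(n+k)+\frac34\ell\le(1-\gamma)pn$. The Bernoulli error may be replaced by any error of the same weight chosen independently of the code.
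\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
& Logical qubits & Dimension & Samples & Noise\\
\midrule
\cite{KLPRV} & any $k$ & $pn/6$ & $2n$ & $p/6$\\
This work & any $k<(1-p)n$ & $2k+pn$ & $n+k$ & $p/4$\\
This work & $k=1$ & $(4/3-\gamma)pn$ & $n+1$ & $p/2$\\
This work & $k=Rn$ & $2Rn$ & $(1+R)n$ & $(1-\gamma)p/(1+R)$\\
\bottomrule
\end{tabular}
\caption{Instances of $\lpn$ that reduce to $\lsn(k,n,p)$, up to rounding. An instance gets harder with larger dimension, fewer samples and more noise. The condition $k<(1-p)n$ always holds below the hashing bound.}
\end{table}

Information set decoding of the embedded instance now has exponent $\Omega(pk+p^2n)$. For $k=\Theta(n)$ this answers Question~\ref{q:dim}, including the regime $p=n^{-1/2}$. The proof also shows that, at constant noise, one logical qubit is as hard as a linear number of them.

For Question~\ref{q:conv}, we reduce $\lsn(k,n,p)$ to $\lpn$ with $r$ parity checks and noise $5p$, using $\lceil e^{6pr}\rceil$ oracle calls. Taking $r$ to be a small multiple of $n$ gives the following.

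\begin{theorem}[informal; Corollaries~\ref{cor:fine} and~\ref{cor:const}]
For $p=\Theta(n^{-a})$ with $a\in(0,1)$, $\lsn$ has $2^{o(pn)}$-time algorithms at all constant rates if and only if $\lpn$ does. For small constant $p$, sub-exponential algorithms for constant-rate $\lpn$ would solve $\lsn$ in time $2^{O(p^2\log(1/p)n)}$.
\end{theorem}

These results are unconditional, and they leave two gaps. For $k=O(pn)$, the gain over~\eqref{eq:old} is a constant factor; at $k=1$, the product of dimension and noise grows by a factor approaching $24$. Also, the converse is not polynomial-time at constant noise. Theorem~\ref{thm:cond} closes both gaps under a further hypothesis, namely that syndromes of a random tensor-product check matrix are pseudorandom. This hypothesis is not standard, and we do not know how to derive it from $\lpn$.

\subsection{Technical Overview}

\paragraph{From a logical guess to the error.}
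A logical $Z$ operator is one more Pauli that commutes with the stabilizers. An $\lsn$ solver therefore predicts an extra syndrome bit, and so distinguishes true syndromes from random ones. Now apply a random transvection $T_v$ to the stabilizers and leave the syndrome unchanged. If $v$ commutes with the error, the result is a true instance. Otherwise the syndrome becomes nearly uniform. This predicts a random linear function of the error, and the Goldreich--Levin algorithm recovers the error.

\paragraph{Randomizing the code without changing the error.}
The barriers to self-reduction in~\cite{KLPRV} concern Cliffords that act on the code and the error together. We move only the code and guess the new syndrome. Each transvection costs one guessed bit. The transvection walk has a constant spectral gap, so from almost every starting code, $O(\log n)$ steps hit any inverse-polynomial set of codes with inverse-polynomial probability. All guesses can then be tried in polynomial time.

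\paragraph{The classical code inside a stabilizer code.}
The commutation constraints on $r$ stabilizers can be absorbed by $r$ of the $2n$ columns of the check matrix. The other columns form a random classical check matrix. With $r=n-k$, its code has length $n+k$ and dimension $2k$. A classical error becomes a Pauli error that vanishes on the constrained columns. Such an error is far from depolarizing, which is why we need a decoder for arbitrary errors. For the converse, we guess that a depolarizing error misses the constrained columns. This is cheap when we keep few checks.

\subsection{Related Work}

Three of our ingredients come from~\cite{KLPRV}: preparing a state from a random Pauli with a given syndrome, enforcing commutation through a random symmetric matrix, and paying for unknown coordinates with uniform noise. There the symmetric completion is applied to a generator matrix, and every added coordinate costs noise. We apply it to a check matrix, where the added coordinates carry none. An embedding of $\lpn$ into special, non-random stabilizer codes appears in~\cite{PQS}, as does the twirl by permutations and local Cliffords. Lu et al.~\cite{LPQR} reduce $\lsn$ with $k=O(\log n)$ to the decision version of symplectic $\lpn$. They note that search and decision for that problem were not known to be equivalent; Lemma~\ref{lem:gl} with $r=n$ supplies the missing direction.

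That lemma adapts the classical search-to-decision reductions of~\cite{FS,AIK}, with transvections serving as rank-one perturbations that preserve commutation. Transvection walks were used for unitary designs in~\cite{TRC}. Constant bounds on character ratios in groups of Lie type are due to Gluck~\cite{Glu}, and we include a short proof of the case we need. Lemma~\ref{lem:erase} is an average-case form of puncturing a stabilizer code~\cite{CRSS}.

Classically, Aggarwal, Gupta and Li~\cite{AGL} amplify $\lpn$ solvers by direct products, at a cost in dimension and noise. Worst-case codes and errors in reductions to $\lpn$ are studied in~\cite{AGNTV,GV}. The idea that a low-rank matrix plus a sparse matrix can look random, used in Section~\ref{sec:cond}, goes back to Alekhnovich~\cite{Ale}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:equiv} and~\ref{sec:self} construct the decoder. Section~\ref{sec:hard} proves the main theorem, Section~\ref{sec:conv} the converse, and Section~\ref{sec:cond} the conditional equivalence. Section~\ref{sec:out} lists open problems.

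\section{Preliminaries}\label{sec:prelim}

Algorithms may be quantum. Running times are expected, and count an oracle call as one step unless the oracle's running time is given. We assume $n\ge3$ and $p\le1/2$. The Hamming weight is $|\cdot|$ and the binary entropy is $h_2$.

\subsection{Paulis and Check Matrices}

We identify the Pauli $P(e)=X^xZ^z$, up to phase, with $e=(x,z)\in\F^{2n}$. Its weight $\wt(e)$ is the number of qubits on which it acts. The symplectic product is $e\odot e'=x\cdot z'+z\cdot x'$, and $\Sp_n$ is the group of linear maps preserving it. Under depolarizing noise $\mathcal D_p^{\otimes n}$, each qubit independently receives a uniform nonidentity Pauli with probability $p$.

For $r\le n$, let $\I(n,r)$ be the set of $r\times2n$ matrices whose rows are independent and pairwise orthogonal under $\odot$. The \emph{syndrome} $H\odot e\in\F^r$ lists the products of the rows of $H$ with $e$. The group $\Sp_n$ acts on rows, and $gH\odot ge=H\odot e$. By Witt's theorem it is transitive on $\I(n,r)$. Linear algebra lets us sample uniformly an element of $\I(n,r)$ with prescribed initial rows, a map $g$ with $gH=H'$, and a Clifford inducing $g$; see~\cite{Got}. Since $\Sp_n$ is transitive on nonzero vectors, for $d\ne0$ and uniform $H\in\I(n,r)$ we have
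\begin{equation}\label{eq:hash}
\Pr[H\odot d=0]\le2^{-r},\qquad \Pr[d\in\row(H)]\le2^{r-2n}.
\end{equation}
The \emph{transvection} $T_v\in\Sp_n$ is the involution $T_ve=e+(v\odot e)v$. It satisfies $gT_vg^{-1}=T_{gv}$ and
\begin{equation}\label{eq:trans}
T_vH\odot e=H\odot e+(v\odot e)(H\odot v).
\end{equation}

\subsection{Classical Tools}

Search $\lpn(K,N,q)$ reduces to Search $\lpn(K',N',q')$ if $K'\ge K$, $N'\le N$ and $q\le q'\le1/2$: append random columns and secret bits, discard samples, and add noise. We call this \emph{monotonicity}.

\begin{theorem}[Goldreich--Levin~\cite{GL}]\label{thm:GL}
Let $F$ be a randomized $\pm1$-valued procedure with $\E[(-1)^{v\odot e}F(v)]\ge\eta$ for uniform $v\in\F^{2n}$. Given access to $F$, one can compute in time $\poly(n/\eta)$ a list that contains $e$ with probability at least $1/2$.
\end{theorem}

\section{Average-Case Decoding: Problems and Equivalences}\label{sec:equiv}

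\begin{definition}[Decoding problems]
Let $1\le k<n$, let $C$ be a uniform $n$-qubit Clifford, and let $e\sim\mathcal D_p^{\otimes n}$.
\begin{itemize}
\item Search $\lsn(k,n,p)$: given $(C,P(e)C\ket{0^{n-k},x})$ for uniform $x\in\F^k$, output $x$. The advantage is the success probability minus $2^{-k}$.
\item Search $\slsn(k,n,p)$: the same task with a Haar-random state in place of $\ket x$. The advantage is the expected fidelity minus $2^{-k}$.
\item Decision $\lsn(k,n,p)$: distinguish a Search $\lsn$ input from $(C,I/2^n)$. The advantage is the difference of acceptance probabilities.
\item $\elsn(k,n,p)$: given $(H,H\odot e)$ for uniform $H\in\I(n,n-k)$, output $e$. The advantage is the success probability.
\end{itemize}
\end{definition}

The first three problems are as in~\cite{KLPRV}. To \emph{solve} a problem is to achieve advantage $1/\poly(n)$. For Search $\lpn$, the advantage is the success probability.

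\subsection{From Logical Advantage to Error Recovery}

A \emph{test on $\I(n,r)$} is a $\pm1$-valued procedure $D$. Its advantage is $\E D(H,H\odot e)-\E D(H,s)$, where $H\in\I(n,r)$ and $s\in\F^r$ are uniform and $e\sim\mathcal D_p^{\otimes n}$.

\begin{lemma}[A solver gives a test]\label{lem:test}
An algorithm with advantage $\epsilon$ for Search or Decision $\lsn(k,n,p)$ gives a test on $\I(n,n-k+1)$ with advantage at least $\epsilon$, using one call.
\end{lemma}
\begin{proof}
Let $r=n-k$. Write the input as a matrix $H\in\I(n,r)$ with syndrome $s$, together with a last row $h$ and a last bit $b$. Sample a uniform nonzero $a\in\F^k$. Sample a uniform Clifford $C$ that, up to signs, maps $Z_1,\dots,Z_r$ to the rows of $H$ and maps $Z^{(0,a)}$ to $h$. By transitivity, $C$ is uniform and independent of $a$. Sample a uniform $f$ with $H\odot f=s$, and run the algorithm on $(C,P(f)C\ket{0^n})$.

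If $s=H\odot e$, then $d=f+e$ is uniform among vectors with zero syndrome. Hence $C^\dagger P(d)C$ is a uniform Pauli commuting with $Z_1,\dots,Z_r$. Up to phase, the state is therefore $P(e)C\ket{0^r,x}$, where $x$ is uniform and independent of $(C,e,a)$, and $a\cdot x=h\odot d$. If $s$ is uniform, then $f$ is uniform and the state is maximally mixed. This proves the decision case.

In the search case, let $x'$ be the answer, and output $(-1)^{b+h\odot f+a\cdot x'}$. For uniform $b$ the mean is zero. On a true syndrome the output is $(-1)^{a\cdot(x+x')}$, and $a$ is independent of $(x,x')$. With $\sigma=\Pr[x'=x]=2^{-k}+\epsilon$, the mean is
\[
\sigma-\frac{1-\sigma}{2^k-1}=\frac{2^k\epsilon}{2^k-1}\ge\epsilon.\qedhere
\]
\end{proof}

\begin{lemma}[A test finds the error]\label{lem:gl}
Let $r\le n$. Given a test $D$ on $\I(n,r)$ with advantage $\epsilon$, one can recover $e$ from $(H,H\odot e)$ with probability $(\epsilon/n)^{O(1)}$ in time $\poly(n/\epsilon)$.
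\end{lemma}
\begin{proof}
If $\epsilon<2^{2-n}$, a uniform guess suffices. Otherwise, on input $(H,s)$, define $F(v)=D(T_vH,s)$. Put $\alpha(e)=\E_HD(H,H\odot e)$, and let $\beta$ be the mean of $D$ on uniform inputs.

Fix $e\neq0$ and let $H$ and $v$ be uniform. The matrix $H'=T_vH$ is uniform and independent of $v$, and $s=H'\odot T_ve$. Conditioned on $v\odot e=0$, we have $s=H'\odot e$, so $F(v)$ has mean $\alpha(e)$. Conditioned on $v\odot e=1$, we have $s=H'\odot(e+v)$, which is uniform unless $e\in\row(H')$. By~\eqref{eq:hash}, the mean of $F(v)$ is then within $2^{1-n}$ of $\beta$. Thus
\[
\E_{H,v}\big[(-1)^{v\odot e}F(v)\big]\ge\tfrac12(\alpha(e)-\beta)-2^{-n}.
\]
Let $c(H,e)=\E_v[(-1)^{v\odot e}F(v)]$ for $e\ne0$, and set $c(H,0)=1$. Averaging over $e$ gives $\E c\ge\epsilon/2-2^{-n}\ge\epsilon/4$. Since $c\le1$, we have $c\ge\epsilon/8$ with probability at least $\epsilon/8$. Apply Theorem~\ref{thm:GL} with $\eta=\epsilon/8$, add $0$ to the list, and output a random entry.
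\end{proof}

\begin{corollary}\label{cor:err}
Advantage $\epsilon$ for Search or Decision $\lsn(k,n,p)$ gives advantage $(\epsilon/n)^{O(1)}$ for $\elsn(k,n,p)$ in time $\poly(n/\epsilon)$.
\end{corollary}
\begin{proof}
Extend $H$ to a uniform element of $\I(n,n-k+1)$ and guess the new syndrome bit. The guess is right with probability $1/2$. Now apply Lemmas~\ref{lem:test} and~\ref{lem:gl}.
\end{proof}

\subsection{Equivalence at Identical Parameters}

Call $(k,n,p)$ \emph{decodable} if it lies below the hashing bound by a constant margin, that is,
\[
h_2(p)+p\log_23\le1-k/n-\Omega(1).
\]
Then, for a small constant $\gamma>0$, only $2^{n-k-\Omega(n)}$ Paulis have weight at most $(p+\gamma)n$. Say that a candidate \emph{passes verification} if it has at most this weight and has the given syndrome. By Hoeffding's inequality and~\eqref{eq:hash}, the true error is the only passing vector except with probability $2^{-\Omega(n)}$. For a uniform syndrome, some vector passes with probability at most $2^{-\Omega(n)}$.

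\begin{theorem}[Single-sample equivalence]\label{thm:equiv}
For decodable $(k,n,p)$, the problems Search $\lsn$, Search $\slsn$, Decision $\lsn$ and $\elsn$ with these parameters are equivalent under polynomial-time reductions.
\end{theorem}
\begin{proof}
A solver for Search $\slsn(k,n,p)$ gives one for Search $\lsn(k,n,p)$ by~\cite[Section 3.2]{KLPRV}. With Corollary~\ref{cor:err}, a solver for any of the four problems therefore solves $\elsn$.

Conversely, suppose we have advantage $\mu$ for $\elsn$. Measure the stabilizers $CZ_iC^\dagger$ and run the solver on the syndrome. If its answer passes verification, undo that error and invert $C$. Otherwise output a random basis state. The advantage for both search problems is at least $\mu(1-2^{-k})-2^{-\Omega(n)}$. A maximally mixed input has a uniform syndrome, so accepting exactly when verification passes gives decision advantage at least $\mu-2^{-\Omega(n)}$.
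\end{proof}

\section{Self-Reducibility over Codes and Errors}\label{sec:self}

We next turn an occasional success into the following guarantee.

\begin{definition}[Decoder]
A \emph{$(w,\delta)$-decoder for $\I(n,r)$} is an algorithm that, for every fixed $e$ with $\wt(e)\le w$, recovers $e$ from $(H,H\odot e)$ with probability at least $1-\delta$. The probability is over uniform $H\in\I(n,r)$ and the algorithm's own randomness.
\end{definition}

\subsection{The Transvection Walk}

For $\phi:\I(n,r)\to\mathbb R$, let $\mathcal W\phi(H)=\E_v\phi(T_vH)$, with $v$ uniform in $\F^{2n}$.

\begin{lemma}[Constant spectral gap]\label{lem:gap}
Under the uniform distribution, $\E\mathcal W\phi=\E\phi$ and $\Var(\mathcal W\phi)\le(3/4)^2\Var(\phi)$.
\end{lemma}
\begin{proof}
The mean is preserved because each $T_v$ permutes $\I(n,r)$. By transitivity, the mean-zero complex functions form an orthogonal sum of nontrivial irreducible representations of $\Sp_n$. Let $\rho$ be one of them, of dimension $d$. The $T_v$ with $v\ne0$ form a conjugacy class of involutions, so $\chi=\tr\rho(T_v)/d$ is real and the same for all of them. By Schur's lemma, $\mathcal W$ acts on $\rho$ as the scalar $\lambda=4^{-n}+(1-4^{-n})\chi$. We show that $|\lambda|\le3/4$.

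Let $U$ be the abelian group of maps $(x,z)\mapsto(x,z+Sx)$ with $S$ symmetric. The transvection $T_{(0,y)}$ corresponds to $S=yy^\T$, and these matrices span the symmetric matrices. A nontrivial character of $U$ therefore sends $T_{(0,y)}$ to $(-1)^{Q(y)}$, where $Q$ is a nonconstant Boolean function of degree at most two. Such a function takes each value on at least a quarter of its inputs, so $|\E_y(-1)^{Q(y)}|\le1/2$.

Let $U'$ be the conjugate of $U$ obtained by exchanging $x$ and $z$. Together $U$ and $U'$ generate all single-qubit symplectic maps and all controlled-$Z$ gates, and hence all of $\Sp_n$. Their fixed spaces in $\rho$ thus intersect trivially. These spaces have equal dimension, so each has dimension at most $d/2$. Decomposing $\rho$ into characters of $U$ now gives
\[
-\tfrac12\ \le\ \E_y\tr\rho(T_{(0,y)})/d\ =\ 2^{-n}+(1-2^{-n})\chi\ \le\ \tfrac12+\tfrac12\cdot\tfrac12 .
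\]
Since $\chi\le1$, the upper bound gives $\lambda\le3/4$. Since $n\ge3$, the lower bound gives $\lambda\ge\chi\ge-5/7$.
\end{proof}

\subsection{Amplification}

\begin{theorem}[Amplification]\label{thm:amp}
Let $w\le2n/3$. Suppose $\mathcal A$ recovers $e$ from $(H,H\odot e)$ with probability at least $\mu$, for uniform $H\in\I(n,r)$ and uniform $e$ of weight exactly $w$. Then for every $\delta\in(0,1)$ there is a $(w-\Delta,\delta)$-decoder for $\I(n,r)$, where $\Delta=\lceil\log_{3/2}(9/(\mu\delta))\rceil$. It runs in time $\poly(n/(\mu\delta))$ and need not know $w$.
\end{theorem}
\begin{proof}
Fix $e$ with $\wt(e)\le w-\Delta$, and let $s=H\odot e$.

\emph{Randomizing the error.} Sample uniform $f\in\F^{2n}$ and $j\in\{0,\dots,n\}$, and let $f_j$ be the restriction of $f$ to the first $j$ qubits. Let $g$ be a uniform qubit permutation followed by uniform single-qubit symplectic maps. Define
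\[
\mathcal A_1(H,s)=g^{-1}\mathcal A(gH,\ s+H\odot f_j)+f_j .
\]
The query has error $g(e+f_j)$. This error is uniform given its weight, and is independent of the uniform matrix $gH$. The Pauli $e+f$ is trivial on $n/4$ qubits in expectation, so by Markov's inequality $\wt(e+f)\ge2n/3$ with probability at least $1/4$. In that case $\wt(e+f_j)=w$ for some $j$, since the weight changes by at most one at each step. Hence $\mathcal A_1$ returns $e$ with probability at least $\mu_1=\mu/(4n+4)$.

\emph{Randomizing the code.} Let $\phi(H)=\Pr[\mathcal A_1(H,H\odot e)=e]$. Then $\E\phi\ge\mu_1$ and $\Var\phi\le\E\phi$. Lemma~\ref{lem:gap} and Chebyshev's inequality give
\[
\Pr_H[\mathcal W^t\phi(H)<\mu_1/2]\le4(3/4)^{2t}/\mu_1\le\delta/3
\]
for some $t=O(\log(n/(\mu\delta)))$. Sample uniform $v_1,\dots,v_t$ and put $H'=T_{v_t}\cdots T_{v_1}H$. By~\eqref{eq:trans}, the syndrome $H'\odot e$ can be computed from $s$ and the $t$ bits $v_i\odot e$. Run $\mathcal A_1$ on $H'$ with each of the $2^t$ possibilities. Repeat this $\lceil(2/\mu_1)\ln(3/\delta)\rceil$ times and collect all answers. The resulting list contains $e$ with probability at least $1-2\delta/3$.

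\emph{Selecting the answer.} Output a lightest entry with syndrome $s$ under $H$. Let $V_j=3^j\binom nj$ be the number of Paulis of weight $j$. For each $H$,
\[
\sum_{e'}\Pr[\mathcal A(H,H\odot e')=e']\le\sum_{s'}\sum_{e'}\Pr[\mathcal A(H,s')=e']\le2^r,
\]
so $V_w\le2^r/\mu$. For $j<w$ we have $V_{j+1}/V_j=3(n-j)/(j+1)\ge3/2$. Thus at most $3(2/3)^\Delta2^r/\mu\le2^r\delta/3$ Paulis have weight at most $w-\Delta$. By~\eqref{eq:hash}, the probability that one of them other than $e$ has syndrome $s$ is at most $\delta/3$.
\end{proof}

\begin{corollary}[A weak solver gives a decoder]\label{cor:strong}
There is an absolute constant $c$ such that advantage $\epsilon$ for Search $\lsn(k,n,p)$ gives a $(w,\delta)$-decoder for $\I(n,n-k)$ that runs in time $\poly(n/(\epsilon\delta))$, with
\[
w=pn-c\sqrt{pn\log(n/(\epsilon\delta))}.
\]
\end{corollary}
\begin{proof}
Let $L=\log(n/(\epsilon\delta))$. We may assume $pn\ge c^2L$, since otherwise $w<0$. Corollary~\ref{cor:err} recovers a depolarizing error with probability at least some $\mu$ with $\log(1/\mu)=O(L)$. By Chernoff bounds, the error has weight below $pn-\sqrt{2pn\ln(4/\mu)}$ with probability at most $\mu/4$. It has weight above $2n/3$ with probability at most $\exp(-n/18)$, which is at most $\mu/4$ for large $c$. Some weight between these limits therefore has conditional success probability at least $\mu/2$. A depolarizing error is uniform given its weight, so Theorem~\ref{thm:amp} applies, with $\Delta=O(L)=O(\sqrt{pnL})$.
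\end{proof}

\section{Average-Case Hardness from Higher-Dimensional $\lpn$}\label{sec:hard}

\subsection{Trading Noise for Logical Qubits}

The first lemma converts a decoder for $k$ logical qubits into one for $k+\ell$. The cost is about $3\ell/4$ errors.

\begin{lemma}[Erasing qubits]\label{lem:erase}
Let $0\le2\ell<r$. A $(w,\delta)$-decoder for $\I(n,r)$ gives, with one call, a $(w',3\delta)$-decoder for $\I(n-\ell,r-2\ell)$, where $w'=w-\frac34\ell-\sqrt{\ell\ln(1/\delta)}$.
\end{lemma}
\begin{proof}
Write an $n$-qubit Pauli as $e_0\oplus f$, with $f$ on the last $\ell$ qubits. Call $H\in\I(n,r)$ \emph{good} if $f\mapsto H\odot(0\oplus f)$ is injective. By~\eqref{eq:hash}, a uniform $H$ is good with probability at least $1-4^\ell2^{-r}\ge1/2$. If $H$ is good, the vectors of $\row(H)$ that vanish on the last $\ell$ qubits form a space of dimension $r-2\ell$. Any basis of this space is an element of $\I(n-\ell,r-2\ell)$.

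Given $(H_0,s_0=H_0\odot e_0)$, sample a uniform good $H^*$ and compute such a basis $H_0^*$. Sample a uniform $g\in\Sp_{n-\ell}$ with $gH_0^*=H_0$, and set $H=(g\oplus I)H^*$. Because $H_0$ is uniform, $g$ is uniform and independent of $H^*$. Hence $H$ is a uniform good matrix.

Write $H_0\oplus0=\Lambda H$, where $\Lambda$ has rank $r-2\ell$, and sample a uniform $s$ with $\Lambda s=s_0$. There are $4^\ell$ such vectors, and $f\mapsto H\odot(e_0\oplus f)$ maps injectively into them. So $s=H\odot(e_0\oplus f)$ for a uniform $f$ independent of $H$. Run the decoder on $(H,s)$ and discard the last $\ell$ qubits.

By Hoeffding's inequality, $\wt(f)>w-w'$ with probability at most $\delta$. For every other $f$, the decoder fails on a uniform good $H$ with probability at most $2\delta$.
\end{proof}

\begin{corollary}[One logical qubit is as hard as many]
Let $n'=n+k-1$ and $p'n'=\omega(\log n)$. If $pn+\frac34k\le(1-\gamma)p'n'$ for a constant $\gamma>0$, then Search $\slsn(k,n,p)$ reduces to Search $\lsn(1,n',p')$ in polynomial time.
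\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:strong} with $\delta=1/n$, and then Lemma~\ref{lem:erase} with $\ell=k-1$. The resulting decoder for $\I(n,n-k)$ has radius at least $pn+(\gamma-o(1))p'n'$. By a Chernoff bound, the error lies within this radius with probability $1-o(1)$.
\end{proof}

\subsection{From Classical Checks to Stabilizers}

Fix $r\le b\le n$ and separate the first $b$ qubits from the rest. Write
\[
H=[\,X_1\ X_2\mid Z_1\ Z_2\,],\qquad e=(x_1,x_2,z_1,z_2),
\]
where $X_1$ and $Z_1$ are $r\times b$. Define
\[
M(H)=[\,X_1\ X_2\ Z_2\,]\in\F^{r\times(2n-b)},\qquad\tilde e=(z_1,z_2,x_2).
\]
Call $H$, or any matrix of the shape of $M(H)$, \emph{regular} if $X_1$ has rank $r$. If $x_1=0$, then
\begin{equation}\label{eq:embed}
H\odot e=M(H)\tilde e,\qquad \wt(e)\le|\tilde e|\le2\wt(e).
\end{equation}

\begin{lemma}[The free part of a stabilizer matrix]\label{lem:free}
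A uniform $H\in\I(n,r)$ is regular with probability at least $\max\{0.28,\,1-2^{r-b}\}$. Every regular $M$ equals $M(H)$ for the same positive number of $H\in\I(n,r)$, and a uniform such $H$ can be sampled efficiently.
\end{lemma}
\begin{proof}
The rows of $H$ are orthogonal exactly when $X_1Z_1^\T+X_2Z_2^\T$ is symmetric. They are independent whenever $X_1$ has rank $r$. Given a regular $M$, each of the $2^{r(r+1)/2}$ symmetric matrices is attained by exactly $2^{r(b-r)}$ choices of $Z_1$. The constraints on $Z_1$ are linear, which proves the second claim.

Let $\pi=\prod_{i=b-r+1}^b(1-2^{-i})\ge\max\{0.28,1-2^{r-b}\}$ be the probability that a uniform $r\times b$ matrix has rank $r$. The number of regular $H$ is
\[
\pi\,2^{r(2n-b)}\,2^{r(r+1)/2+r(b-r)}=\pi\,2^{2nr-r(r-1)/2}.
\]
Choosing rows one at a time shows that $|\I(n,r)|\le\prod_{i=0}^{r-1}2^{2n-i}=2^{2nr-r(r-1)/2}$.
\end{proof}

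\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c$ with the following property. Let $k\ge1$ and $0\le2\ell<n-k$, and suppose an oracle has advantage $\epsilon$ for Search $\lsn(k,n,p)$. Then there is a $\poly(n/\epsilon)$-time algorithm that, for every $x\in\F^{2k+2\ell}$ and every $\tilde e\in\F^{n+k}$ with
\[
|\tilde e|+\tfrac34\ell\le pn-c\sqrt{pn\log(n/\epsilon)},
\]
recovers $x$ from $(A,Ax+\tilde e)$ with probability at least $1/4$ over uniform $A\in\F^{(n+k)\times(2k+2\ell)}$.

In particular, suppose $pn=\omega(\log n)$ and $q(n+k)+\frac34\ell\le(1-\gamma)pn$ for a constant $\gamma>0$. Then Search $\lpn(2k+2\ell,n+k,q)$ reduces to Search $\lsn(k,n,p)$ in polynomial time.
\end{theorem}
\begin{proof}
We may assume $\ell\le4pn/3$. Put $n'=n-\ell$ and $r=n-k-2\ell$, so that $2n'-r=n+k$. Apply Corollary~\ref{cor:strong} and Lemma~\ref{lem:erase} with $\delta=0.01$. For large enough $c$, they give a $(w',0.03)$-decoder for $\I(n',r)$ with $w'\ge|\tilde e|$. We use the block notation above on $n'$ qubits, with $b=r$.

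With probability at least $0.28$, the last $2k+2\ell$ rows of $A$ form an invertible matrix. Condition on this. The column span of $A$ is then uniform among the subspaces that project bijectively onto the last $2k+2\ell$ coordinates. These subspaces are exactly the kernels of regular $r\times(n+k)$ matrices. So a uniform $r\times(n+k)$ matrix $M$ with this kernel is a uniform regular matrix, and we can compute $M\tilde e=M(Ax+\tilde e)$.

By Lemma~\ref{lem:free}, complete $M$ to a uniform regular $H\in\I(n',r)$. Let $e$ be the Pauli with $x_1=0$ that corresponds to $\tilde e$. It does not depend on $H$. By~\eqref{eq:embed}, it has weight at most $w'$ and syndrome $M\tilde e$. The decoder therefore returns $e$ except with probability $0.03/0.28$, and Gaussian elimination then yields $x$. The overall success probability is at least $0.28-0.03=1/4$.

For the last statement, a Chernoff bound shows that a Bernoulli error has weight at most $q(n+k)+\gamma pn/2$ with probability $1-o(1)$. Moreover, $\sqrt{pn\log(n/\epsilon)}=o(pn)$ when $\epsilon=1/\poly(n)$.
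\end{proof}

For $pn<n-k$, the choice $\ell=\lfloor pn/2\rfloor$ and $q=p/4$ is admissible. By monotonicity, it implies~\eqref{eq:old}.

\section{From $\lsn$ Back to $\lpn$}\label{sec:conv}

We first show that a classical solver can handle any fixed error of small weight.

\begin{lemma}[Fixed classical errors]\label{lem:classical}
Let $q\le1/4$, and let $r$ and $qN$ be $\omega(\log N)$. Given a solver for Search $\lpn(N-r,N,q)$, one call suffices to recover any fixed $\tilde e$ with $|\tilde e|\le qN/2$ from $(M,M\tilde e)$, with probability $1/\poly(N)$ over uniform $M\in\F^{r\times N}$.
\end{lemma}
\begin{proof}
Given $(M,s)$, sample a uniform basis $A$ of $\ker M$ and a uniform $y$ with $My=s$. If the solver answers $x'$ on $(A,y)$, return $y+Ax'$. When $s$ is the syndrome of a Bernoulli error, $(A,y)$ is within $O(2^{-r})$ of an $\lpn$ instance in total variation. Such an error has weight in $[qN/2,2qN]$ except with negligible probability. So for some $w$ in this interval, the procedure recovers a uniform error of weight $w$ with probability $1/\poly(N)$.

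Now fix $\tilde e$. For a uniform $j\in\{0,\dots,N\}$, flip its first $j$ coordinates, updating the syndrome. As $j$ grows, the weight moves in unit steps from $|\tilde e|\le w$ to $N-|\tilde e|\ge w$. It therefore equals $w$ with probability at least $1/(N+1)$. Permute the columns uniformly, run the procedure, and undo both changes.
\end{proof}

\begin{theorem}[Converse reduction]\label{thm:conv}
Let $(k,n,p)$ be decodable with $p\le1/20$, let $r\le\min\{n-k,n/8\}$, and let $r$ and $pn$ be $\omega(\log n)$. Then Search $\lsn(k,n,p)$ can be solved with $\lceil\exp(6pr)\rceil$ calls to a solver for Search $\lpn(2n-3r,\,2n-2r,\,5p)$, and $\poly(n)$ work per call.
\end{theorem}
\begin{proof}
Measure the syndrome. In each of $\lceil\exp(6pr)\rceil$ rounds, permute the qubits uniformly and let $H$ consist of the first $r$ checks. Form $M(H)$ with $b=2r$, and run Lemma~\ref{lem:classical} on it with the first $r$ syndrome bits. Read the answer as a Pauli with $x_1=0$ and undo the permutation. If some candidate passes verification against the full syndrome, correct that error. Otherwise guess at random.

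Except with negligible probability, $\wt(e)\le2pn\le n/10$. Fix such an $e$. A uniform permutation moves its support off the first $2r$ qubits with probability at least
\[
\Big(1-\frac{2r}{0.9n}\Big)^{2pn}\ge\exp(-6pr),
\]
where we used $1-y\ge\exp(-1.2y)$ for $0\le y\le0.28$. So some round does this with probability at least $1/2$.

Consider the first such round. Which round it is depends only on $e$ and the permutations, so its matrix $H$ is uniform in $\I(n,r)$ and independent of the permuted error. By Lemma~\ref{lem:free}, $M(H)$ is within $O(2^{-r})$ of uniform. By~\eqref{eq:embed}, the syndrome is $M(H)\tilde e$, where
\[
|\tilde e|\le4pn\le\tfrac12\cdot5p\,(2n-2r).
\]
Lemma~\ref{lem:classical} therefore finds the error with probability $1/\poly(n)$. As in Theorem~\ref{thm:equiv}, verification turns this into advantage $1/\poly(n)$.
\end{proof}

Fix $a\in(0,1)$. Say that $\lpn$ is \emph{fast at exponent $a$} if, for all constants $R\in(0,1)$ and $c,\eta>0$, Search $\lpn(\lfloor Rn\rfloor,n,cn^{-a})$ can be solved in time $O(2^{\eta n^{1-a}})$. Define the same notion for $\lsn$.

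\begin{corollary}[Fine-grained equivalence]\label{cor:fine}
For every $a\in(0,1)$, $\lsn$ is fast at exponent $a$ if and only if $\lpn$ is fast at exponent $a$.
\end{corollary}
\begin{proof}
Suppose $\lsn$ is fast, and consider $\lpn(\lfloor RN\rfloor,N,q)$ with $q=cN^{-a}$. Take $n=\lfloor N/(1+R)\rfloor$, $k=\lfloor Rn\rfloor$ and $p=4cn^{-a}$. For large $N$ we have $2k\ge RN$, $n+k\le N$ and $q(n+k)\le pn/2$. Apply monotonicity and Theorem~\ref{thm:main} with $\ell=0$.

Suppose $\lpn$ is fast. The parameters $(\lfloor Rn\rfloor,n,cn^{-a})$ are decodable. Apply Theorem~\ref{thm:conv} with $r=\lceil\gamma n\rceil$ for a small constant $\gamma$. The classical instance has length $N\le2n$, rate at most $1-\gamma/2$ and noise at most $10cN^{-a}$. By monotonicity, it can be solved in time $O(2^{\eta n^{1-a}/3})$. The number of calls is $O(\exp(6c\gamma n^{1-a}))$, which obeys the same bound once $\gamma$ is small enough.
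\end{proof}

\begin{corollary}[Constant noise]\label{cor:const}
Suppose Search $\lpn(\lfloor RN\rfloor,N,q)$ can be solved in time $2^{o(N)}$ for all constants $R$ and $q$ with $h_2(q)<1-R$. Then for every sufficiently small constant $p$ and every $1\le k\le n/2$, Search $\lsn(k,n,p)$ can be solved in time $2^{O(p^2\log(1/p)n)}$.
\end{corollary}
\begin{proof}
Take $r=\lceil3h_2(5p)n\rceil$ in Theorem~\ref{thm:conv}. The classical rate is at most $1-\frac32h_2(5p)$, so each call takes time $2^{o(n)}$. There are $O(\exp(18p\,h_2(5p)n))$ calls.
\end{proof}

\section{A Conditional Equivalence in Polynomial Time}\label{sec:cond}

So far we have paid for the commutation constraints by erasing coordinates or by guessing them. Here we hide the constraints computationally. The earlier sections do not depend on this one.

\begin{definition}[Tensor decoding]
Let $G_1,G_2\in\F^{\lceil0.9m\rceil\times m}$ be uniform and let $E\sim\Ber(u/m)^{m\times m}$. The problem $\td(m,u)$ is to distinguish $(G_1,G_2,G_1EG_2^\T)$ from $(G_1,G_2,Y)$, where $Y$ is uniform.
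\end{definition}

This is the decision problem for the classical code with check matrix $G_1\otimes G_2$~\cite{Wolf}, with about $um$ errors. We will assume that it is hard for some large constant $u$. There is limited evidence for this. With high probability both row spaces have distance $\Omega(m)$, so every nonzero parity check has weight $\Omega(m^2)$. Every linear test on the syndrome then has bias $2^{-\Omega(um)}$.

\begin{lemma}[Revealing rows and columns]\label{lem:hint}
Let $m\le m'=O(m)$ and $\rho\le0.9m$, and let $J\subseteq[m']$ have size $m'-m$. Let $G_1,G_2\in\F^{\rho\times m'}$ be uniform and let $E\sim\Ber(u/m)^{m'\times m'}$. Let $E_J$ retain only the entries of $E$ whose row or column lies in $J$. Given $(J,G_1,G_2,E_J)$, distinguishing $G_1EG_2^\T$ from uniform is at least as hard as $\td(m,u)$.
\end{lemma}
\begin{proof}
From a $\td$ instance, keep the first $\rho$ rows of each $G_i$ and the corresponding block of the challenge. Insert uniform columns at the positions in $J$, sample $E_J$, and add $G_1E_JG_2^\T$ to the challenge.
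\end{proof}

\begin{theorem}[Conditional equivalence]\label{thm:cond}
Suppose that, for some constant $u\ge1$, every polynomial-time quantum algorithm has negligible advantage on $\td(m,u)$. Let $n$ be a multiple of $10$, and let $(k,n,p)$ be decodable with $1\le k\le4n/5$, $pn=\omega(\log n)$ and $p\le1/(24u)$.
\begin{enumerate}
\item[(a)] If Search $\lsn(k,n,p)$ can be solved in polynomial time, so can Search $\lpn(n/5,\,n,\,p/(32u))$.
\item[(b)] If Search $\lpn(9n/5,\,2n,\,6up)$ can be solved in polynomial time, so can Search $\lsn(k,n,p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We ignore events of probability $2^{-\Omega(n)}$, such as rank deficiency of the random rectangular matrices below.

(a) Corollary~\ref{cor:strong} gives a $(pn/2,0.01)$-decoder for $\I(n,n-k)$. For uniform symmetric $S$ and uniform invertible $\Lambda$, the matrix $\Lambda[I\mid S]$ is a uniform regular element of $\I(n,n)$. Its syndrome on $(x,z)$ is $\Lambda(Sx+z)$. Running the decoder on the first $n-k$ rows and using Lemma~\ref{lem:free}, we obtain an algorithm $\mathcal B$. It recovers any fixed $(x,z)$ of weight at most $pn/2$ from $(S,Sx+z)$ with probability at least $0.96$.

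Use the notation of Lemma~\ref{lem:hint} with $m'=n$, $m=9n/10$ and $\rho=4n/5$, and put $q=p/(32u)$. Sample $x\sim\Ber(q)^n$ and a set $J$ of size $n/10$ containing its support. Let
\[
z=(E+E^\T)x=(E_J+E_J^\T)x .
\]
Given a challenge $Y$, sample a uniform $W$ with $G_1WG_2^\T=Y$ and a uniform $v\in\F^n$. Set $S=W+W^\T+vv^\T$ and run $\mathcal B$ on $(S,Sx+z)$.

If $Y$ is uniform, then $S$ is a uniform symmetric matrix independent of $(x,z)$. Also $\E\wt(x,z)\le qn(1+2nu/m)\le pn/8$. By Markov's inequality, $\mathcal B$ finds $x$ with probability at least $0.72-o(1)$. The experiment uses $E$ only through $E_J$ and $Y$. By Lemma~\ref{lem:hint}, the same bound holds when $Y=G_1EG_2^\T$.

In that case, let the columns of $B_i\in\F^{n\times n/5}$ be a uniform basis of $\ker G_i$. The kernel of $W\mapsto G_1WG_2^\T$ is the image of the linear map $(Q_1,Q_2)\mapsto B_1Q_1^\T+Q_2B_2^\T$. Hence we may write $W=E+B_1Q_1^\T+Q_2B_2^\T$ with $Q_1,Q_2\in\F^{n\times n/5}$ uniform, and
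\begin{equation}\label{eq:sim}
Sx+z=(B_1Q_1^\T+Q_1B_1^\T+Q_2B_2^\T+B_2Q_2^\T+vv^\T)\,x .
\end{equation}
The matrix $M=[B_1\ Q_1\ B_2\ Q_2]^\T\in\F^{4n/5\times n}$ is negligibly close to uniform. An instance of $\lpn(n/5,n,q)$ with error $x$ supplies such a matrix, together with $Mx$, by taking a uniform check matrix of its code. From $M$ we sample $E$ and $v$ and form $S$. We then guess the bit $v\cdot x$ and evaluate~\eqref{eq:sim}. Running $\mathcal B$ recovers the error, and hence the secret, with probability at least $0.36-o(1)$.

(b) By Theorem~\ref{thm:equiv}, it suffices to solve $\elsn$. Keep $r=n/5$ checks $H=[X\mid Z]$, and write $e=(x,z)$. By Lemma~\ref{lem:free} with $b=n$, we may take $X$ to be uniform and $Z$ to be uniform subject to $ZX^\T$ being symmetric. Split $X=[G_1\ G_2]$ and $x=(x',x'')$ into halves. With $m'=n/2$ and $m=2n/5$, sample $E$ as in Lemma~\ref{lem:hint}, and define
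\[
Z'=Z+[\,0\ \ G_1E\,],\qquad M=[\,X\ Z'\,],\qquad\tilde e=\big(z+(Ex'',0),\ x\big).
\]
Then $M\tilde e=Xz+Zx=H\odot e$. Run Lemma~\ref{lem:classical} on $M$ and this syndrome. Since we know $E$, recovering $\tilde e$ gives us $e$.

For the analysis, note that $Z'$ is uniform subject to $Z'X^\T+Y$ being symmetric, where $Y=G_1EG_2^\T$. Choose $J$ of size $n/10$ containing the support of $x''$. Then $(M,\tilde e)$ can be sampled from $(e,G_1,G_2,E_J,Y)$. By Lemma~\ref{lem:hint} with $\rho=r$, replacing $Y$ by a uniform matrix changes the probability of recovering $\tilde e$ only negligibly.

After the replacement, $M$ is uniform and independent of $\tilde e$. Moreover,
\[
\E|\tilde e|\le\tfrac43pn+\tfrac5{12}upn\le2upn .
\]
So $|\tilde e|\le6upn$ with probability at least $2/3$. This is the radius of Lemma~\ref{lem:classical} for $q=6up$ and $N=2n$, so the success probability is $1/\poly(n)$.
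\end{proof}

The distinguishers in this proof make polynomially many calls to the solver. The theorem therefore also holds with any larger time bound, up to polynomial factors, in both the hypothesis and the conclusions.

\section{Summary and Outlook}\label{sec:out}

On random stabilizer codes, a slight advantage in guessing one logical bit is as hard to obtain as the physical error itself. This lets a stabilizer decoder solve classical instances of dimension $2k+\Theta(pn)$. Together with the converse, it shows that at constant rate and inverse-polynomial noise, the quantum and classical problems have $2^{o(pn)}$-time algorithms together or not at all.

Two problems remain. The first is to remove the tensor hypothesis from Theorem~\ref{thm:cond}. That would settle Question~\ref{q:dim} for one logical qubit and give a polynomial-time answer to Question~\ref{q:conv} at constant noise. The second concerns our self-reduction, which handles every light error but only most codes, and requires the error to be independent of the code. It is open whether either restriction can be lifted without a large loss in noise.

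\end{document}
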